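\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Multivariable Bessel polynomials]{A short proof of the orthogonality relation for multivariable Bessel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C50; Secondary 05E05}
\keywords{Bessel polynomials, Jack polynomials, multivariable orthogonal polynomials}

\begin{abstract}
Halln\"as showed that the multivariable Bessel polynomials are orthogonal on the torus, and computed their normalisation factors. We give a short proof of both results, for the same parameter values, from standard properties of Jack polynomials. When the number of variables is made an indeterminate, the pairing of two distinct Bessel polynomials becomes a polynomial with more zeros than its degree. The normalisation factors follow from the same count and one integration by parts.
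\end{abstract}

\maketitle

\section{Introduction}
The Bessel polynomials are the polynomial eigenfunctions of the operator
\[
	x^2\frac{d^2}{dx^2}+(ax+2)\frac{d}{dx}.
\]
They occur in Bochner's classification \cite{Boc29} alongside the Hermite, Laguerre and Jacobi polynomials but, unlike these, have no positive weight function on the real line. Krall and Frink \cite{KF49} proved that they are orthogonal on the unit circle with respect to the complex weight
\begin{equation}\label{KF}
	\frac{1}{2\pi\mathrm{i}}\sum_{m\geq0}\frac{\Gamma(a)}{\Gamma(a+m-1)}\left(-\frac2x\right)^m.
\end{equation}

Halln\"as \cite{Hal09} defined Bessel polynomials $Y_\lambda$ in $n$ variables as symmetric eigenfunctions of
\[
	D^B=\sum_{i=1}^n x_i^2\frac{\partial^2}{\partial x_i^2}+\sum_{i=1}^n(ax_i+2)\frac{\partial}{\partial x_i}+2\kappa\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i},
\]
and in \cite{Hal10} he extended the theorem of Krall and Frink to them. His proof, the only one we know of, uses Kadell's extension of the Selberg integral \cite{Kad97} to reduce the theorem to the orthogonality relations and norms on $\mathbb{R}_+^n$ obtained in \cite{Hal09}. That paper draws on the theory of $BC_n$ Jacobi polynomials, from which it derives higher order eigenoperators and Pieri type recurrences by a limit transition. The poles of $Y_\lambda$ in the parameters are located by means of the $BC_n$ binomial formula \cite{OO06}.

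The purpose of this paper is to prove the theorem without any of these tools. We treat $t=\kappa n$ as an indeterminate. The pairing of $Y_\lambda$ and $Y_\mu$ is then a polynomial in $t$ of degree at most $|\lambda|+|\mu|$. Each box in the union of the two diagrams gives a zero of this polynomial, and a reflection symmetry, found by completing a square, gives a second one. For $\lambda\neq\mu$ there are too many zeros, which proves orthogonality. For $\lambda=\mu$ there are just enough to determine how the norm depends on $n$. This lets us delete an empty row of $\lambda$, an integration by parts lets us delete a full column, and together the two steps yield the norm. The regularity of $Y_\lambda$ in the parameters is then a consequence of the norm formula.

Several of our ingredients have precedents. The number of variables was turned into a parameter by Rains \cite{Rai05} for Koornwinder polynomials and by Sergeev and Veselov \cite{SV09} for Jacobi polynomials; see also \cite{Ols12,DH12} for the Laguerre and Hermite cases. Both \cite{Rai05} and \cite{SV09} exhibit symmetries that are invisible for fixed $n$, and our reflection is a Bessel counterpart of these. On moments it amounts to Kummer's transformation of the series ${}_1F_1$ in Jack polynomials; cf.~\cite{Mac13}. The computation of norms from an adjoint pair of shift operators goes back to Koornwinder \cite{Koo74} and Opdam \cite{Opd89}, and the deletion of a column or an empty row is used in \cite{Rai05}. Like \cite{Hal10}, we verify one rational identity on a Zariski dense set of parameter values. We have not found the counting argument in the literature.

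\section{Orthogonality relation and normalisation factors}
We first list the facts about Jack polynomials on which the proof rests. We then define the multivariable Bessel polynomials and their moment functional, and state the theorem.

\subsection{Symmetric functions and Jack polynomials}
We identify a partition with its diagram, so that $\subseteq$ and $\cup$ refer to sets of boxes. For a box $s=(i,j)$ we put $c(s)=j-1-\kappa(i-1)$. We write $[u]_m=u(u+1)\cdots(u+m-1)$, $[u_1,\ldots,u_p]_m=[u_1]_m\cdots[u_p]_m$ and
\[
	[u]_\lambda=\prod_{s\in\lambda}\big(u+c(s)\big)=\prod_{i}[u-\kappa(i-1)]_{\lambda_i}.
\]
Let $\Lambda$ be the algebra of symmetric functions, freely generated by the power sums $p_1,p_2,\ldots$, and put $\partial_k=\partial/\partial p_k$. Let $\Lambda_n$ be the algebra of symmetric polynomials in $x=(x_1,\ldots,x_n)$, and put $e_n=x_1\cdots x_n$.

The monic Jack functions $P_\lambda$, with parameter $\alpha=1/\kappa$, form a homogeneous basis of $\Lambda$ which is unitriangular in the monomial basis. Their coefficients are rational in $\kappa$, with poles only at negative rational numbers. On restriction to $n$ variables, $P_\lambda$ vanishes if $\lambda$ has more than $n$ parts, and the remaining $P_\lambda$ form a basis of $\Lambda_n$. There $e_nP_\lambda=P_{\lambda+(1^n)}$, and $P_\lambda$ is an eigenfunction of
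\[
	D=\sum_{i=1}^n x_i^2\frac{\partial^2}{\partial x_i^2}+2\kappa\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}
\]
with eigenvalue $\sum_i\lambda_i(\lambda_i-1+2\kappa(n-i))$. These facts, the tableau formula recalled in Section \ref{secLemma}, and (J1)--(J4) below can be found in Chapter VI of Macdonald \cite{Mac95}, mainly in Section 10; see also Stanley \cite{Sta89}.

\smallskip
(J1) For $f\in\Lambda$, the product $fP_\nu$ is a linear combination of the $P_\xi$ with $\xi\supseteq\nu$. Dually, $\partial_1P_\nu$ is a linear combination of the $P_{\nu\setminus s}$, where $s$ runs over the removable boxes of $\nu$. This is all we need of the Pieri rule.

\smallskip
(J2) The substitution $p_k\mapsto u$ for all $k$ sends $P_\nu$ to $[\kappa u]_\nu/h^\nu$, where $h^\nu=\prod_{(i,j)\in\nu}(\nu_i-j+\kappa(\nu_j'-i+1))$. In particular, $P_\nu(1^n)=[\kappa n]_\nu/h^\nu$. Comparing leading terms in $u$, the coefficient of $p_1^{|\nu|}$ in $P_\nu$ is $\kappa^{|\nu|}/h^\nu$.

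\smallskip
(J3) Let $T^n=\{x:|x_1|=\cdots=|x_n|=1\}$ and $\bar g(x)=g(x^{-1})$, where $x^{-1}=(1/x_1,\ldots,1/x_n)$. For $\Re(\kappa)\geq0$ put
\[
	w(x)=\frac{\Gamma(\kappa+1)^n}{(2\pi\mathrm{i})^n\,\Gamma(\kappa n+1)}\prod_{i\neq j}\left(1-\frac{x_i}{x_j}\right)^{\kappa},\qquad
	I(f)=\int_{T^n}f(x)w(x)\frac{dx}{e_n},
\]
with $dx=dx_1\cdots dx_n$, and let
\[
	\omega_\lambda=\prod_{1\leq i<j\leq n}\frac{[\kappa(j-i)+1]_{\lambda_i-\lambda_j}}{[\kappa(j-i-1)+1]_{\lambda_i-\lambda_j}}.
\]
Then, for partitions with at most $n$ parts,
\begin{equation}\label{JackNorm}
	I(P_\lambda\bar P_\mu)=\delta_{\lambda\mu}\frac{P_\lambda(1^n)}{\omega_\lambda}.
\end{equation}
(This extends from $\kappa>0$ to $\Re(\kappa)\geq0$ by analyticity and continuity.) Moreover,
\begin{equation}\label{exp}
	e^{x_1+\cdots+x_n}=\sum_\lambda\frac{\omega_\lambda P_\lambda(x)}{[1+\kappa(n-1)]_\lambda},
\end{equation}
where $[1+\kappa(n-1)]_\lambda/\omega_\lambda$ is the familiar hook product $\prod_{(i,j)\in\lambda}(\lambda_i-j+1+\kappa(\lambda_j'-i))$, evaluated row by row.

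\smallskip
(J4) Let $\Delta=\det(x_i^{n-j})_{i,j=1}^n$. The Sekiguchi--Debiard operator
\[
	S_u=\Delta^{-1}\det\left(x_i^{n-j}\Big(x_i\frac{\partial}{\partial x_i}+\kappa(n-j)+u\Big)\right)_{i,j=1}^n
\]
satisfies $S_uP_\lambda=\prod_{i=1}^n(\lambda_i+\kappa(n-i)+u)\,P_\lambda$. Entries in different rows commute, so the determinant is unambiguous.

\subsection{The multivariable Bessel polynomials}
Throughout the paper we put
\[
	b=a+2\kappa(n-1).
\]
For the moment $b$ and $\kappa$ are indeterminates, and the ground field is $\K=\mathbb{Q}(b,\kappa)$. Up to terms of lower degree, $D^BP_\lambda$ equals $\epsilon_\lambda P_\lambda$, where
\[
	\epsilon_\lambda=\sum_{s\in\lambda}\big(b+2c(s)\big).
\]
Since $\epsilon_\lambda\neq\epsilon_\mu$ whenever $|\lambda|\neq|\mu|$, there is a unique eigenfunction $Y_\lambda\in\Lambda_n$ of $D^B$ with top degree part $P_\lambda$. We will see in \eqref{Yt} that it involves only the $P_\nu$ with $\nu\subseteq\lambda$, so it is the multivariable Bessel polynomial of \cite{Hal09,Hal10}. For numerical values of the parameters, $Y_\lambda$ is defined by specialisation.

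We define a linear functional $L=L_b$ on $\Lambda_n$ by
\begin{equation}\label{moments}
	L(P_\nu)=\frac{(-2)^{|\nu|}P_\nu(1^n)}{[b]_\nu}.
\end{equation}
The following result is the main step in the proof.

\begin{proposition}\label{mainProp}
For each partition $\lambda$ there is $g_\lambda\in\mathbb{Q}(b,\kappa)$, independent of $n$, such that
\[
	L(Y_\lambda Y_\mu)=\delta_{\lambda\mu}\,g_\lambda\,[\kappa n]_\lambda\,[b-\kappa n]_\lambda
\]
whenever $\lambda$ and $\mu$ have at most $n$ parts.
\end{proposition}

\subsection{Statement of the theorem}
The weight function is
\begin{multline}\label{WDef}
	W(x)=\frac{1}{(2\pi\mathrm{i})^nn!}\prod_{i\neq j}\left(1-\frac{x_i}{x_j}\right)^\kappa\sum_\lambda\Bigg(\prod_{i<j}\frac{\Gamma(\kappa(j-i)+\lambda_i-\lambda_j+1)}{\Gamma(\kappa(j-i-1)+\lambda_i-\lambda_j+1)}\\
	\times\prod_{i=1}^n\frac{\Gamma(\kappa)\Gamma(a+\kappa(2n-i-1))}{\Gamma(\kappa i)\Gamma(a-1+\kappa(2n-i-1)+\lambda_i)}\Bigg)P_\lambda(-2x^{-1}),
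\end{multline}
summed over partitions with at most $n$ parts. For $n=1$ it reduces to \eqref{KF}. Using $\Gamma(\kappa)/\Gamma(\kappa i)=i\,\Gamma(\kappa+1)/\Gamma(\kappa i+1)$, we can write it as
\begin{equation}\label{WShort}
	W(x)=[b-1]_{(1^n)}F_{b-1}(-2x^{-1})\,w(x),\qquad F_u(y)=\sum_\lambda\frac{\omega_\lambda P_\lambda(y)}{[u]_\lambda}.
\end{equation}
The case $r=1$ of the next lemma shows that $W$ represents $L$.

\begin{lemma}\label{weightLemma}
Let $r\geq0$ be an integer, and let $b,\kappa\in\mathbb{C}$ be such that $\Re(\kappa)\geq0$ and $[b-r]_\lambda\neq0$ for all $\lambda$ with at most $n$ parts. Then the series $F_{b-r}$ converges absolutely and locally uniformly on $\mathbb{C}^n$, and
\[
	I\big(f\,e_n^r\,F_{b-r}(-2x^{-1})\big)=\frac{(-2)^{nr}}{[b-r]_{(r^n)}}\,L(f),\qquad f\in\Lambda_n.
\]
\end{lemma}

With the abbreviation $a_{ij}=a+\kappa(2n-i-j)=b-\kappa(i+j-2)$, we put
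\begin{multline}\label{NDef}
	N_\lambda=(-4)^{|\lambda|}\prod_{1\leq i<j\leq n}\Bigg(\frac{[\kappa(j-i+1),\kappa(j-i-1)+1]_{\lambda_i-\lambda_j}}{[\kappa(j-i),\kappa(j-i)+1]_{\lambda_i-\lambda_j}}\\
	\times\frac{[a_{ij}+\kappa-1,a_{ij}-\kappa]_{\lambda_i+\lambda_j}}{[a_{ij}-1,a_{ij}]_{\lambda_i+\lambda_j}}\Bigg)
	\prod_{i=1}^n\frac{[a_{in}-1,\kappa(n-i)+1]_{\lambda_i}}{[a_{ii}-1,a_{ii}]_{2\lambda_i}}.
\end{multline}
At $\kappa=0$ the quotients in \eqref{WDef} and \eqref{NDef} are read as limits.

\begin{theorem}[Halln\"as]\label{mainThm}
Let $a,\kappa\in\mathbb{C}$ satisfy $\Re(\kappa)\geq0$ and $a-1+\kappa i\notin\{0,-1,-2,\ldots\}$ for $i=0,\ldots,2(n-1)$. Then the coefficients of every $Y_\lambda$ are regular at $(a,\kappa)$, and
\[
	\int_{T^n}Y_\lambda(x)Y_\mu(x)W(x)\,dx=\delta_{\lambda\mu}(-2)^nN_\lambda
\]
for all partitions $\lambda$ and $\mu$ with at most $n$ parts.
\end{theorem}

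\begin{remark}
This is Theorem 2.1 of \cite{Hal10}, with a misprint corrected. In the arXiv version of that paper the quotient $\Gamma(\kappa)/\Gamma(\kappa i)$ in \eqref{WDef} is inverted. This multiplies $W$, and hence every integral in the theorem, by the non-zero constant $\prod_{i=1}^n(\Gamma(\kappa i)/\Gamma(\kappa))^2$. Orthogonality is unaffected, but the normalisation factors stated there are those of the weight \eqref{WDef}, as one sees already for $\lambda=0$.
\end{remark}

\section{Proofs}
We prove Proposition \ref{mainProp}, Lemma \ref{weightLemma} and Theorem \ref{mainThm} in turn.

\subsection{Proof of Proposition \ref{mainProp}}
Let $t$ be a further indeterminate, and consider $\Lambda$ over $\K[t]$. We define
\begin{align*}
	H&=\sum_{k,l\geq1}\big(kl\,p_{k+l}\partial_k\partial_l+\kappa(k+l)p_kp_l\partial_{k+l}\big)+\sum_{k\geq1}k\big(b+(1-\kappa)(k-1)\big)p_k\partial_k,\\
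	\cD_t&=H+\frac{2t}{\kappa}\partial_1+2\sum_{k\geq2}k\,p_{k-1}\partial_k.
\end{align*}
By the chain rule and the identity
\[
	2\sum_{i\neq j}\frac{x_i^{k+1}}{x_i-x_j}=(2n-k-1)p_k+\sum_{r=1}^{k-1}p_rp_{k-r},
\]
restriction to $n$ variables turns $H$ into $D+a\sum_ix_i\,\partial/\partial x_i$ and $\cD_{\kappa n}$ into $D^B$. In particular, $HP_\lambda=\epsilon_\lambda P_\lambda$.

\smallskip
\emph{The eigenfunctions.} We have $[\partial_1,H]=b\,\partial_1+2\kappa\sum_{k\geq2}kp_{k-1}\partial_k$, that is,
\[
	\cD_t=H+\kappa^{-1}\big([\partial_1,H]+(2t-b)\partial_1\big).
\]
By (J1) we may write $\partial_1P_\nu=\sum_s\gamma_{\nu s}P_{\nu\setminus s}$. Since $\epsilon_\nu-\epsilon_{\nu\setminus s}=b+2c(s)$, it follows that
\[
	\cD_tP_\nu=\epsilon_\nu P_\nu+\frac2\kappa\sum_s\big(t+c(s)\big)\gamma_{\nu s}P_{\nu\setminus s}.
\]
In terms of the linear map $M_t\colon P_\nu\mapsto[t]_\nu P_\nu$, this reads
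\begin{equation}\label{conj}
	M_t\cD_t=(H+2\kappa^{-1}\partial_1)M_t.
\end{equation}
The operator $H+2\kappa^{-1}\partial_1$ does not involve $t$ and is triangular with respect to inclusion of diagrams. Hence it has an eigenfunction $\sum_{\nu\subseteq\lambda}z_{\lambda\nu}P_\nu$ with $z_{\lambda\nu}\in\K$ and $z_{\lambda\lambda}=1$. By \eqref{conj},
\begin{equation}\label{Yt}
	Y_\lambda^t=\sum_{\nu\subseteq\lambda}z_{\lambda\nu}\frac{[t]_\lambda}{[t]_\nu}P_\nu
\end{equation}
satisfies $\cD_tY^t_\lambda=\epsilon_\lambda Y_\lambda^t$. As before, it is the only eigenfunction with top degree part $P_\lambda$. The $Y^t_\lambda$ form a basis of $\Lambda$ over $\K[t]$, and $Y_\lambda^{\kappa n}$ restricts to $Y_\lambda$ when $\lambda$ has at most $n$ parts.

\smallskip
\emph{The functional.} Let $\rho$ be evaluation at $p_1=-2/\kappa$, $p_2=p_3=\cdots=0$. By (J2), $\rho(P_\nu)=(-2)^{|\nu|}/h^\nu$. We put $\cL_t=\rho M_b^{-1}M_t$, so that
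\begin{equation}\label{Lt}
	\cL_t(P_\nu)=\frac{(-2)^{|\nu|}[t]_\nu}{h^\nu[b]_\nu}.
\end{equation}
Again by (J2), $\cL_{\kappa n}$ is restriction to $n$ variables followed by $L$.

Setting $p_2=p_3=\cdots=0$ in the coefficients of $\cD_b$ leaves only
\[
	(bp_1+2b/\kappa)\partial_1+(2\kappa p_1^2+4p_1)\partial_2,
\]
and both of these coefficients vanish at $p_1=-2/\kappa$. Thus $\rho\cD_b=0$, and \eqref{conj} gives $\cL_t\cD_t=\rho\cD_bM_b^{-1}M_t=0$. As $\epsilon_\lambda\neq0$ for $\lambda\neq0$, we conclude that
\begin{equation}\label{mean}
	\cL_t(Y_\lambda^t)=\delta_{\lambda0}.
\end{equation}

\smallskip
\emph{The reflection.} We complete the square by putting $q_1=p_1+1/\kappa$ and $q_k=p_k$ for $k\geq2$. If $\tilde H$ denotes $H$ with each $p_k$ replaced by $q_k$, then
\[
	\cD_t=\tilde H+\frac{2t-b}{\kappa}\,\partial_1-\frac2\kappa\,\partial_2.
\]
Let $\phi$ be the $\K[t]$-algebra automorphism $q_k\mapsto(-1)^kq_k$. It commutes with $\tilde H$ and $\partial_2$ and anticommutes with $\partial_1$, so $\phi\cD_t=\cD_{b-t}\phi$. Since $\phi P_\lambda$ has top degree part $(-1)^{|\lambda|}P_\lambda$, we obtain
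\begin{equation}\label{refl}
	\phi Y_\lambda^t=(-1)^{|\lambda|}Y_\lambda^{b-t},\qquad \cL_{b-t}\,\phi=\cL_t.
\end{equation}
Here the second identity follows from the first and \eqref{mean}.

\smallskip
\emph{Counting zeros.} Consider the polynomial
\[
	G(t)=\cL_t(Y_\lambda^tY_\mu^t)\in\K[t].
\]
By \eqref{Lt}, $\cL_t(P_\nu P_\xi)$ has degree at most $|\nu|+|\xi|$ in $t$. Hence $\deg G\leq|\lambda|+|\mu|$ by \eqref{Yt}. By (J1) and \eqref{Lt}, $\cL_t(P_\nu f)$ is divisible by $[t]_\nu$ for every $f\in\Lambda$. Hence \eqref{Yt} shows that $G$ is divisible by $[t]_\lambda$, and likewise by $[t]_\mu$. Finally, \eqref{refl} gives $G(b-t)=(-1)^{|\lambda|+|\mu|}G(t)$. Therefore $G$ vanishes at
\[
	t=-c(s)\quad\text{and}\quad t=b+c(s),\qquad s\in\lambda\cup\mu.
\]
Since $b$ and $\kappa$ are indeterminates, these are $2|\lambda\cup\mu|$ distinct elements of $\K$.

If $\lambda\neq\mu$ then $2|\lambda\cup\mu|>|\lambda|+|\mu|$, so $G=0$. If $\lambda=\mu$ then $G(t)=g_\lambda[t]_\lambda[b-t]_\lambda$ for some $g_\lambda\in\K$. Setting $t=\kappa n$ proves the proposition. \qed

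\begin{remark}
The eigenvalues $\epsilon_\lambda$ do not separate partitions; for example, $\epsilon_{(4,1,1)}=\epsilon_{(3,3)}$. Symmetry of $D^B$ alone would therefore not prove orthogonality. The count above takes the place of the higher order eigenoperators of \cite{Hal09}.
\end{remark}

\subsection{Proof of Lemma \ref{weightLemma}}\label{secLemma}
Suppose that $\kappa\neq0$. The tableau formula \cite[VI.10]{Mac95} expresses $P_\lambda(y)$ as a sum of terms $\psi_Ty^T$ over the column-strict tableaux $T$ of shape $\lambda$ with entries at most $n$. There are at most $n^{|\lambda|}$ such tableaux, and each $\psi_T$ is a product of at most $2n|\lambda|$ factors
\[
	\left(\frac{m+\kappa(l+1)}{m+1+\kappa l}\right)^{\pm1}
\]
with integers $m\geq0$ and $0\leq l<n$. These factors are finite and tend to $1$ as $m\to\infty$, so they are bounded. Similarly, $\omega_\lambda$ is a product of at most $n|\lambda|$ factors of modulus at most $1+|\kappa|$. On any compact set we thus have $|\omega_\lambda P_\lambda(y)|\leq C^{|\lambda|}$ for some constant $C$. This also holds for $\kappa=0$, when $\omega_\lambda=1$ and $P_\lambda$ is a monomial symmetric polynomial. Hence $F_{b-r}$ is majorised by
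\[
	\prod_{i=1}^n\sum_{m\geq0}\frac{C^m}{|[b-r-\kappa(i-1)]_m|}<\infty.
\]

As $w$ is bounded on $T^n$, we may integrate term by term. For $f=P_\nu$, only the term $\lambda=\nu+(r^n)$ survives in view of \eqref{JackNorm}, and it contributes
\[
	\frac{(-2)^{|\nu|+nr}P_\nu(1^n)}{[b-r]_{\nu+(r^n)}}.
\]
Since $[b-r]_{\nu+(r^n)}=[b-r]_{(r^n)}[b]_\nu$, this is the asserted value. \qed

\subsection{Proof of Theorem \ref{mainThm}}
We return to the field $\K$, and first prove that $L(Y_\lambda^2)=N_\lambda$. Write $K^{(n)}_\lambda(b)=L_b(Y_\lambda^2)$. If $n\geq2$ and $\lambda_n=0$, then Proposition \ref{mainProp} gives
\begin{equation}\label{rec1}
	K^{(n)}_\lambda(b)=\frac{[\kappa n]_\lambda\,[b-\kappa n]_\lambda}{[\kappa(n-1)]_\lambda\,[b-\kappa(n-1)]_\lambda}\,K_\lambda^{(n-1)}(b).
\end{equation}
Partitions with $n$ non-zero parts are dealt with by a second recurrence.

\begin{proposition}
For every partition $\lambda$ with at most $n$ parts,
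\begin{equation}\label{rec2}
	K^{(n)}_{\lambda+(1^n)}(b)=\frac{(-4)^n}{[b]_{(2^n)}}\prod_{i=1}^n\frac{\lambda_i+\kappa(n-i)+1}{\lambda_i+\kappa(n-i)+a}\;K^{(n)}_\lambda(b+2).
\end{equation}
\end{proposition}

\begin{proof}
The operator
\[
	R=\Delta^{-1}\det\left(x_i^{n-j}\Big(x_i^2\frac{\partial}{\partial x_i}+\big(\kappa(n-j)+a\big)x_i+2\Big)\right)_{i,j=1}^n
\]
preserves $\Lambda_n$, because the determinant sends symmetric polynomials to antisymmetric ones. Its part of highest degree is $e_nS_a$. We claim that
\begin{equation}\label{adj}
	L(e_nf\,S_0g)=(-1)^nL(g\,Rf),\qquad f,g\in\Lambda_n.
\end{equation}
For $f$ and $g$ with rational coefficients, both sides are rational in $b$ and $\kappa$. It therefore suffices to treat the Zariski dense set of values where $\kappa>0$ and $b=r+1+\kappa(n-1)$ for an integer $r\geq0$. For these values, Lemma \ref{weightLemma} and \eqref{exp} show that $L(f)$ is a fixed non-zero multiple of $I(f\Phi)$, where
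\[
	\Phi=\prod_{i=1}^nx_i^re^{-2/x_i}.
\]

The functions $e_n^{-m}P_\nu$ span the symmetric Laurent polynomials. They are eigenfunctions of $S_0$, since $S_0e_n^{-m}=e_n^{-m}S_{-m}$, and any two distinct ones are orthogonal by \eqref{JackNorm}. Hence $S_0$ is symmetric for the form $I(f\bar g)$. Moreover, substituting $x^{-1}$ for $x$ in the two determinants defining $S_0$, and reversing the order of their columns, turns $S_0$ into $(-1)^nS_{-\kappa(n-1)}$. It follows that
\[
	I(h\,S_0g)=(-1)^nI\big(g\,S_{-\kappa(n-1)}h\big)
\]
for symmetric Laurent polynomials $g$ and $h$. This identity also holds for $h=e_n\Phi f$, as we may apply it to each homogeneous component of $h$ and only finitely many contribute. Since $a=r+1-\kappa(n-1)$, we have the operator identity
\[
	\Big(x_i\frac{\partial}{\partial x_i}-\kappa(n-1)\Big)\circ e_n\Phi=e_n\Phi\circ\Big(x_i\frac{\partial}{\partial x_i}+a+\frac2{x_i}\Big).
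\]
Thus $S_{-\kappa(n-1)}(e_n\Phi f)=\Phi\,Rf$, and \eqref{adj} follows.

We apply \eqref{adj} with $g=Y_{\lambda+(1^n)}$ at parameter $b$, and $f=Y_\lambda$ at parameter $b+2$. By (J4), $S_0$ annihilates every $P_\nu$ with $\nu_n=0$. Hence $S_0g=e_n\tilde g$ with $\tilde g\in\Lambda_n$, and the top degree parts of $\tilde g$ and $Rf$ are
\[
	\prod_{i=1}^n\big(\lambda_i+\kappa(n-i)+1\big)P_\lambda\quad\text{and}\quad\prod_{i=1}^n\big(\lambda_i+\kappa(n-i)+a\big)P_{\lambda+(1^n)},
\]
respectively. It is immediate from \eqref{moments} that $L_b(e_n^2h)=4^nL_{b+2}(h)/[b]_{(2^n)}$ for $h\in\Lambda_n$, so \eqref{adj} becomes
\[
	\frac{4^n}{[b]_{(2^n)}}L_{b+2}(f\tilde g)=(-1)^nL_b(g\,Rf).
\]
By Proposition \ref{mainProp}, a Bessel polynomial is orthogonal to all symmetric polynomials of lower degree. Only the top degree parts of $\tilde g$ and $Rf$ therefore matter, and we obtain \eqref{rec2}.
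\end{proof}

Together with $K_0^{(n)}=1$, the recurrences \eqref{rec1} and \eqref{rec2} determine $K_\lambda^{(n)}$ by induction on $n+|\lambda|$. Since $N_0=1$, we need only check that $N_\lambda$ satisfies them.

For \eqref{rec1}, let $\lambda_n=0$ and keep $b$, and hence each $a_{ij}$, fixed. In passing from $n-1$ to $n$ variables, the double product in \eqref{NDef} acquires the factors with $j=n$, and the numerator of the single product changes. Thus $N_\lambda$ is multiplied by the product over $i<n$ of
\begin{multline*}
	\frac{[\kappa(n-i+1),\kappa(n-i-1)+1,a_{in}+\kappa-1,a_{in}-\kappa]_{\lambda_i}}{[\kappa(n-i),\kappa(n-i)+1,a_{in}-1,a_{in}]_{\lambda_i}}\\
	\times\frac{[a_{in}-1,\kappa(n-i)+1]_{\lambda_i}}{[a_{in}+\kappa-1,\kappa(n-i-1)+1]_{\lambda_i}}
	=\frac{[\kappa(n-i+1),a_{in}-\kappa]_{\lambda_i}}{[\kappa(n-i),a_{in}]_{\lambda_i}}.
\end{multline*}
As $a_{in}-\kappa=b-\kappa n-\kappa(i-1)$, this product is the factor in \eqref{rec1}.

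For \eqref{rec2}, we use $[u]_{m+2}=[u]_2[u+2]_m$ and $[u-1]_{m+1}=[u-1]_2[u+1]_m/(u+m)$. They show that $N_{\lambda+(1^n)}(b)/N_\lambda(b+2)$ equals
\[
	(-4)^n\prod_{i<j}\frac{[a_{i,j-1}-1,a_{i+1,j}]_2}{[a_{ij}-1,a_{ij}]_2}\prod_{i=1}^n\left(\frac{[a_{in}-1]_2}{[a_{ii}-1,a_{ii}]_2}\cdot\frac{\lambda_i+\kappa(n-i)+1}{\lambda_i+\kappa(n-i)+a}\right).
\]
The double product telescopes, in $j$ for the first entries and in $i$ for the second, to $\prod_i[a_{ii}-1,a_{ii}]_2/[a_{in}-1,a_{1i}]_2$. Since $\prod_i[a_{1i}]_2=[b]_{(2^n)}$, what remains is the factor in \eqref{rec2}. We have thus shown that
\begin{equation}\label{generic}
	L(Y_\lambda Y_\mu)=\delta_{\lambda\mu}N_\lambda\quad\text{in }\K.
\end{equation}

Finally, fix $(a,\kappa)$ as in the theorem, and let $\mathcal{O}\subset\K$ be the ring of rational functions regular at this point. Every linear factor involving $a$ in $N_\lambda$, $[b]_\nu$ or $[b-1]_\nu$ has the form $a-1+\kappa i+m$, with integers $0\leq i\leq2(n-1)$ and $m\geq0$. The other linear factors of $N_\lambda$ have the form $m+\kappa i$ with $m\geq1$ and $i\geq0$, apart from quotients $\kappa(j-i+1)/(\kappa(j-i))$, in which $\kappa$ cancels. Hence $N_\lambda$ is a unit of $\mathcal{O}$. The $P_\nu$ form a basis of the symmetric polynomials over $\mathcal{O}$, and $L$ maps them into $\mathcal{O}$. By \eqref{generic},
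\[
	Y_\lambda=P_\lambda-\sum_{|\mu|<|\lambda|}\frac{L(P_\lambda Y_\mu)}{N_\mu}\,Y_\mu,
\]
so induction on $|\lambda|$ shows that $Y_\lambda$ has coefficients in $\mathcal{O}$. We may therefore specialise \eqref{generic} to $(a,\kappa)$. Lemma \ref{weightLemma} with $r=1$, combined with \eqref{WShort}, gives
\[
	\int_{T^n}f(x)W(x)\,dx=(-2)^nL(f),\qquad f\in\Lambda_n,
\]
and taking $f=Y_\lambda Y_\mu$ completes the proof. \qed

\end{document}
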